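# A short proof that the discrete flow category recovers the homotopy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanda, Tamaki and Tanaka proved that a finite regular CW complex with a discrete Morse function is homotopy equivalent to the classifying space of its flow category. We prove this by induction on cells. The homotopy theory used is the gluing lemma and the fact that comparable poset maps are homotopic. The main combinatorial step is that adding a cell to the front of a flow path is adjoint to removing it.

## 1. Introduction

To an acyclic matching $\mu$ on a regular CW complex, Nanda, Tamaki and Tanaka [NTT] associate a poset-enriched *flow category* $C(\mu)$. Its objects are the critical cells and its morphisms are flow paths. Replacing each morphism poset by its order complex gives a topological category, whose classifying space is denoted $B^2C(\mu)$.

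**Theorem** ([NTT, Theorem 1.2]). *Let $\mu$ be an acyclic matching on a finite regular CW complex $X$, for instance the matching of a discrete Morse function. Then $X\simeq B^2C(\mu)$.*

The other usual models for the classifying space of a 2-category have the same homotopy type [CCG]. We work directly with $B^2$.

**Previous work.** Forman [F] showed that $X$ is homotopy equivalent to a CW complex with one cell for each critical cell. The theorem gives a combinatorial model for this homotopy type. The only proof of it that I know is the original one, which has four stages.

1. Use the generalized Schoenflies theorem to construct continuous flows and a regular subdivision of $X$.
2. Identify the face poset of this subdivision with a poset of reduced flow paths.
3. Construct a normal colax functor from that poset to a reduced flow category, and apply a 2-categorical version of Quillen's Theorem A.
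4. Compare the reduced and unreduced categories, and compare two nerves of a 2-category.

Nanda [N] proved the analogous theorem for a different flow category, defined by localizing the entrance path category. His proof applies the 2-categorical Theorem A twice. See [H, §1] for the difference between the two categories. The smooth prototype, proposed by Cohen, Jones and Segal, is studied in [CL] and [Fo].

**What is new.** The contribution is the proof, which needs none of the four stages and no localization. For each subcomplex $A\subseteq X$ we form a space $T(A)$ of broken flow paths starting in $A$. This assignment preserves unions and intersections, and an induction shows that it takes closed cells to contractible spaces. Hence $A\simeq T(A)$, compatibly with inclusions. The theorem follows because $B^2C(\mu)$ is built by attaching $T(\bar c)$ along $T(\partial c)$ for each critical cell $c$.

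The ingredients have precedents. The space $T(A)$ is a bar construction [M], and Proposition 3 is a carrier argument in the style of [Bj, §10]. Tamaki and H. L. Tanaka [TT] decompose $B^2C(\mu)$ into cones indexed by critical cells. The maps in Lemma 2(c) are relatives of the closure operators in [NTT, §3.3].

Section 2 gives the definitions and standard facts, and Section 3 gives the proof. No result of [NTT] is used.

## 2. Definitions and standard facts

### Tools

"Equivalence" means homotopy equivalence. We write $|P|$ for the realized order complex of a poset $P$, and apply topological terms to posets through it. We use two textbook facts.

**(H)** Monotone maps $f,g\colon P\to Q$ with $f\le g$ pointwise are homotopic [Q, 1.3].

**(G)** *Gluing lemma* [Br, 7.5.7]. Let $(Z,W)$ and $(Z',W')$ be CW pairs, with maps $W\to Y$ and $W'\to Y'$. Equivalences $Y\to Y'$, $W\to W'$, $Z\to Z'$ that commute with these maps and with the inclusions induce an equivalence $Y\cup_W Z\to Y'\cup_{W'}Z'$.

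A *semi-simplicial poset* $S$ is a sequence of posets $S_0,S_1,\dots$ with monotone face maps satisfying the usual identities. Ours have $S_p=\emptyset$ for large $p$. The realization $\|S\|$ is built by attaching $|S_p|\times\Delta^p$ along $|S_p|\times\partial\Delta^p$ for $p=0,1,\dots$. It is a CW complex with one cell for each nonempty finite chain in each $S_p$. Applying (G) once for each $p$ gives:

**(R)** A semi-simplicial map that is an equivalence in each degree induces an equivalence of realizations.

### Matchings

Order the cells of $X$ by the face relation, and identify subcomplexes with down-closed sets of cells. The closed cell $\bar x=\{y:y\le x\}$ is a ball with boundary $\partial x=\{y:y<x\}$.

An *acyclic matching* is a family of disjoint pairs $\{d<u\}$ with $\dim u=\dim d+1$ that has no cycle
$$d_1<u_1>d_2<u_2>\dots>d_r<u_r>d_1$$
of $r\ge2$ distinct pairs. Unmatched cells are *critical*. For a discrete Morse function $f$, the codimension-one pairs $d<u$ with $f(d)\ge f(u)$ form an acyclic matching [F].

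A *block* is a matched pair or a single critical cell. For a cell $x$ in a matched pair $\{d<u\}$, put
$$L(x)=\partial u\setminus\{d\}.$$

**Lemma 1** (standard). *The blocks can be numbered so that the union $X_k$ of the first $k$ blocks is a subcomplex for every $k$. If block $k$ is a pair $\{d<u\}$, then $L(d)=L(u)$ is a contractible subcomplex of $X_{k-1}$, and $X_{k-1}\hookrightarrow X_k$ is an equivalence.*

*Proof.* By induction, the first claim only requires a block whose removal leaves a subcomplex. If some top-dimensional cell is critical, remove it. Otherwise every top-dimensional cell $u$ has a partner $d<u$. If each such $d$ were a face of a second top-dimensional cell, we would find a cycle. So some such $d$ is a proper face of its partner only, and we remove that pair.

For the second claim, $L=L(d)=\bar u\cap X_{k-1}$ is a subcomplex. It is a deformation retract of the sphere $\partial u$ punctured at a point of the open cell $d$, so it is contractible. Thus $L\hookrightarrow\bar u$ is an equivalence. By (G), so is $X_{k-1}\hookrightarrow X_{k-1}\cup_L\bar u=X_k$. ∎

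Fix such a numbering.

### Flow paths

A *flow path* is a nonempty word $\gamma=e_1\cdots e_m$ of cells such that $e_m$ is critical and, for $i<m$, the cell $e_i$ is matched and $e_{i+1}\in L(e_i)$. By Lemma 1, block numbers strictly decrease along a flow path. In particular, a path starting in $X_k$ stays in $X_k$.

For a subcomplex $A$ and a critical cell $c$, let $P(A,c)$ be the set of flow paths that start in $A$ and end at $c$. The paths need not stay in $A$.

For $\gamma=e_1\cdots e_m$ and $\gamma'$ in $P(A,c)$, write $\gamma\preceq\gamma'$ if $\gamma'$ can be cut into nonempty consecutive pieces, $\gamma'=w_1\cdots w_m$, such that for every $j$:

> every cell of $w_j$ is $\ge e_j$, and the last cell of $w_j$ lies in the block of $e_j$.

We call this a *cut* for $\gamma\preceq\gamma'$. The relation is reflexive, and it is transitive by merging pieces. It is antisymmetric because $\gamma\preceq\gamma'\preceq\gamma$ forces equal lengths, so that all pieces are single letters. Note that the first cell of a path depends monotonically on the path.

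For $\gamma\in P(A,c)$ and $\delta\in P(\bar c,c')$, let $\gamma*\delta$ be obtained by replacing the last letter $c$ of $\gamma$ by the word $\delta$. It lies in $P(A,c')$, because $A$ and the sets $L(x)$ are down-closed. This operation is associative, with the one-letter paths as units.

It is also monotone. Take cuts $w_1\cdots w_m$ for $\gamma\preceq\gamma'$ and $v_1\cdots v_l$ for $\delta\preceq\delta'$, and write $w_m=wc$. The cells of $w$ are $\ge c$, hence $\ge$ the first cell of $\delta$. So $w_1\cdots w_{m-1}(wv_1)v_2\cdots v_l$ is a cut for $\gamma*\delta\preceq\gamma'*\delta'$.

### The flow category

The objects of $C(\mu)$ are the critical cells. The poset of morphisms from $c'$ to $c$ is $P(\bar c,c')$, and composition is $*$. We have
$$P(\bar c,c)=\{c\},\qquad P(\partial c,c)=\emptyset,\qquad P(\bar c,c')=P(\partial c,c')\ \text{ for }c'\ne c. \tag{1}$$

Identities are isolated, and a composite of nonidentity morphisms is not an identity. So degenerate simplices can be omitted from the nerve. Since $|P\times Q|=|P|\times|Q|$, we get $B^2C(\mu)=\|N\|$, where
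$$N_p=\coprod_{c_0,\dots,c_p\text{ critical}}P(\partial c_0,c_1)\times\dots\times P(\partial c_{p-1},c_p).$$
Here $N_0$ is the set of critical cells. The $i$th face omits $c_i$: it composes the two adjacent paths if $0<i<p$, and drops the adjacent path if $i=0$ or $i=p$.

In a nonempty summand the block numbers of $c_0,\dots,c_p$ strictly decrease. Let $B_k\subseteq B^2C(\mu)$ be the subcomplex given by the summands with $c_0\in X_k$.

**Agreement with [NTT].** These are the definitions of [NTT, §§2.2, 3.2] in shorter notation. There, a path also lists after each matched cell $e_i$ the upper cell $u_i$ of its pair, which is redundant. Their embedding function $\varphi$ sends $j$ to the position of the last letter of $w_j$.

To compare paths with different targets, they also allow $\varphi$ to stop at an index $j$ for which $e_j$ is a face of the target of $\gamma'$. When the targets agree, this forces $j=m$, because block numbers decrease. So the morphism posets are the same.

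Finally, their paths do not step from $u_i$ back to its own partner. This convention is implicit in their strict inequalities $f(u_i)>f(e_{i+1})$ and in their examples. The appendix shows that the theorem also holds without it.

## 3. The proof

For a subcomplex $A\subseteq X$, define the posets of *broken flow paths starting in $A$* by
$$S_p(A)=\coprod_{c_0,\dots,c_p\text{ critical}}P(A,c_0)\times P(\partial c_0,c_1)\times\dots\times P(\partial c_{p-1},c_p).$$
The $i$th face of $(\gamma_0,\dots,\gamma_p)$ replaces $\gamma_i,\gamma_{i+1}$ by $\gamma_i*\gamma_{i+1}$ if $i<p$, and drops $\gamma_p$ if $i=p$. Put
$$T(A)=\|S(A)\|.$$
Forgetting the factor $P(X,c_0)$ commutes with faces, so it defines a map
$$\pi\colon T(X)\to B^2C(\mu),\qquad\text{with }\ \pi(T(X_k))\subseteq B_k.$$

**Lemma 2.**

**(a)** *Each $T(A)$ is a subcomplex of $T(X)$. We have $T(\emptyset)=\emptyset$, and $T$ preserves unions and intersections.*

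**(b)** *If block $k$ is a critical cell $c$, then $T(\bar c)$ is contractible, and $\pi$ induces a homeomorphism $B_{k-1}\cup_{T(\partial c)}T(\bar c)\cong B_k$.*

**(c)** *If $x$ is matched, then $T(\bar x)\simeq T(L(x))$.*

*Proof.* (a) A cell of $T(X)$ is given by a chain in some $S_p(X)$. Label it by the first cell of $\gamma_0$, where $(\gamma_0,\dots,\gamma_p)$ is the largest member of the chain. First cells are monotone and $A$ is down-closed. So the subcomplex $T(A)$ consists exactly of the cells whose label lies in $A$. This gives (a).

(b) By (1), $S_p(\bar c)=S_p(\partial c)\sqcup E_p$, where $E_p$ is the union of the summands with $c_0=c$. The poset $E_0$ is a single point. For $p\ge1$, the elements of $E_p$ are the tuples
$$(c,\gamma_1,\dots,\gamma_p)\qquad\text{with }(\gamma_1,\dots,\gamma_p)\in S_{p-1}(\partial c).$$
The $0$th face of such a tuple is $(\gamma_1,\dots,\gamma_p)$. The other faces keep the entry $c$ and act on the rest as the faces of $S(\partial c)$, giving $E_0$ when $p=1$. Thus $T(\bar c)$ is the cone on $T(\partial c)$ with apex $E_0$, and is contractible. (The cone on the empty space is a point.)

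The summands of $N_p$ that belong to $B_k$ but not to $B_{k-1}$ are also those with $c_0=c$, and $\pi$ identifies $E_p$ with their union. So $T(\bar c)$ is built from $T(\partial c)$, and $B_k$ from $B_{k-1}$, by attaching the same pieces $|E_p|\times\Delta^p$. The map $\pi$ carries the first set of attaching maps to the second. This is the asserted homeomorphism.

(c) Let $K$ be the block of $x$ and let $L=L(x)$, so that $\bar x\subseteq L\cup K$. A path starting in $L$ never meets $K$. A path starting in $\bar x$ therefore has a unique form $\delta$ or $y\delta$, where $y\in K$ and $\delta$ starts in $L$. For each critical cell $c$, define
$$\alpha\colon P(\bar x,c)\to P(L,c),\qquad \delta\mapsto\delta,\quad y\delta\mapsto\delta,$$
$$\beta\colon P(L,c)\to P(\bar x,c),\qquad \delta\mapsto x\delta .$$
Clearly $\alpha\beta=\mathrm{id}$. We check three more properties.

- *$\beta$ is monotone.* Add the piece $x$ to the front of a cut.
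- *$\alpha$ is monotone.* Take a cut for $\gamma\preceq\gamma'$ and erase the letters in $K$ from both words. If $\gamma$ starts in $K$, the first piece ends in $K$. It is then a single letter, and it disappears along with the first letter of $\gamma$. In either case, each piece belonging to a letter outside $K$ keeps its last cell. What remains is a cut for $\alpha\gamma\preceq\alpha\gamma'$.
- *$\gamma\preceq\beta\alpha\gamma$.* The first cell of $\gamma$ is $\le x$. If $\gamma=y\delta$, cut $x\delta$ into single letters. If $\gamma=\delta$, take the first two letters of $x\delta$ as one piece and the others singly.

By (H), $\beta$ is an equivalence. Since $x(\delta*\varepsilon)=(x\delta)*\varepsilon$, applying $\beta$ to the entry $\gamma_0$ defines a semi-simplicial map $S(L)\to S(\bar x)$. It is an equivalence in each degree, so (R) gives $T(L)\simeq T(\bar x)$. ∎

**Proposition 3.** *There is a map $g\colon X\to T(X)$ that restricts to an equivalence $A\to T(A)$ for every subcomplex $A$.*

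*Proof.* Add the cells one at a time in the order of their blocks, taking $d$ before $u$ in each pair $\{d<u\}$. Let $x$ be the next cell and $Y$ the subcomplex of earlier cells. Suppose $g$ is defined on $Y$ and has the stated property for all subcomplexes of $Y$.

The space $T(\bar x)$ is contractible. If $x$ is critical, this is Lemma 2(b). If $x$ is matched, then $L(x)\subseteq Y$, so Lemma 2(c), the induction hypothesis and Lemma 1 give
$$T(\bar x)\simeq T(L(x))\simeq L(x)\simeq\text{point}.$$
Hence $g\colon\partial x\to T(\partial x)$ extends over the ball $\bar x$ to a map $\bar x\to T(\bar x)$. This extension is an equivalence, since both spaces are contractible.

A subcomplex $A\subseteq Y\cup\{x\}$ containing $x$ has the form $A'\cup_{\partial x}\bar x$, where $A'=A\cap Y$. By Lemma 2(a),
$$T(A)=T(A')\cup_{T(\partial x)}T(\bar x).$$
So $g\colon A\to T(A)$ is an equivalence by (G). ∎

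**Proof of the Theorem.** We show by induction that $\pi g\colon X_k\to B_k$ is an equivalence. For $k=0$ both spaces are empty.

If block $k$ is a pair, then $B_k=B_{k-1}$, and $X_{k-1}\hookrightarrow X_k$ is an equivalence by Lemma 1. The claim follows.

If block $k$ is a critical cell $c$, then by Lemma 2(b) our map is
$$X_k=X_{k-1}\cup_{\partial c}\bar c\ \longrightarrow\ B_{k-1}\cup_{T(\partial c)}T(\bar c)=B_k,$$
induced by $\pi g$ on $X_{k-1}$ and by $g$ on $\partial c$ and $\bar c$. These three maps are equivalences, by induction and Proposition 3. So (G) applies.

At the last block we obtain $X\simeq B^2C(\mu)$. ∎

**Example.** Let $X$ be the boundary of a triangle, with vertices $v,d,d'$ and edges $u=[v,d]$, $u'=[v,d']$, $c=[d,d']$. Match $d$ with $u$ and $d'$ with $u'$. Then $P(X,v)$ is the zigzag
$$dv\prec uv\succ v\prec u'v\succ d'v.$$
Its two ends form $T(\partial c)$, and coning them off gives the hexagon $T(X)$. The map $\pi$ collapses the zigzag to a point, leaving the circle $B^2C(\mu)$.

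## Appendix. Allowing a step back to the partner

Read in isolation, the definition of a flow path in [NTT, §2.2] asks only that $e_{i+1}<u_i$. This would allow $d$ to follow either cell of a pair $\{d<u\}$, any number of times. That is not the convention used there, but the theorem holds for it too.

Under this reading the posets $P(A,c)$ are countable. Block numbers decrease weakly along a path, and strictly at its last step. Everything above applies unchanged, except the proof in Lemma 2(c) that $\beta$ is an equivalence.

Write $K=\{d<u\}$. A path starting in $\bar x$ now has the form $v\delta$, where $\delta$ starts in $L$ and $v$ is a possibly empty word in $K$ whose letters after the first are all $d$. Let $Q\subseteq P(\bar x,c)$ consist of the paths for which $v$ has length at most one. The proof of Lemma 2(c) shows that $\beta\colon P(L,c)\to Q$ is an equivalence.

By Quillen's fiber lemma for posets [Q, 1.6], the inclusion $Q\hookrightarrow P(\bar x,c)$ is an equivalence provided that
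$$F=\{\gamma\in Q:\gamma\preceq\gamma'\}$$
is contractible for each $\gamma'=v'\delta'\in P(\bar x,c)$. If $\gamma'\in Q$, it is the greatest element of $F$. So suppose $v'$ has length at least two. Then $d\delta'\in F$.

Let $v\delta\in F$, and take a cut for $v\delta\preceq v'\delta'$. Erasing the letters in $K$ gives $\delta\preceq\delta'$. If $v$ is empty or equal to $u$, the second letter $d$ of $v'$ lies in the piece belonging to the first cell of $\delta$, so that cell is $\le d$.

Define $s\colon F\to F$ by changing an initial $u$ to $d$. Every $s\gamma$ starts with a cell $\le d$. So a cut for $\gamma_1\preceq\gamma_2$ also gives a cut for $s\gamma_1\preceq s\gamma_2$, and $s$ is monotone. Finally, $\gamma\succeq s\gamma\preceq d\delta'$ for all $\gamma\in F$. By (H), $F$ is contractible. ∎
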